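# Exact correlation correction to the capacitance of double-quantum-well systems at filling factor one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The division of charge between two nearby electron layers in a strong magnetic field has been calculated in the Hartree-Fock approximation and in uncontrolled extensions of it. We obtain the exact leading correction for Coulomb interactions in the lowest Landau level at total filling factor one. For an infinite system with layer separation $d\to0$ and layer filling factors $x$ and $1-x$, we prove that the correlation energy per flux quantum is $-\sqrt{\pi/2}\,[x^2(1-x)^2+o(1)]\,d^4\ln(1/d)$. The Eisenstein ratio, which is independent of bias in Hartree-Fock theory, therefore acquires a bias-dependent term of order $d\ln(1/d)$. We also prove that, at every separation, the ratio is unbounded near the threshold for charge transfer.

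## I. Introduction

Two electron layers can be placed very close together and still be contacted separately. The charge that a gate voltage moves between them then measures their interaction energy [1]. Jungwirth and MacDonald [2] calculated this response in the quantum Hall regime, using a Hartree-Fock approximation with interlayer phase coherence [3]. Wherever both layers are partly filled they found the Eisenstein ratio

$$R_E^{HF}=-\frac{I_A-I_E}{2(d-I_A+I_E)},\tag{1}$$

where $I_A$ and $I_E$ are the intralayer and interlayer exchange integrals. They expected the approximation to be best near total filling factor $\nu=1$ and at small $d$, but its error was not determined.

Later work at $\nu=1$ went beyond Eq. (1) in several ways. Joglekar and MacDonald [4] added the zero-point energy of noninteracting pseudospin waves, and found that it lowers the capacitance at small bias and raises it at large bias. Schliemann [5] studied the charging energy by exact diagonalization of small systems. Skinner [6] treated a nearly empty layer as a dilute Bose gas of excitons, whose energy contains a logarithm of the density [7]. None of these calculations bounds its error in the infinite system. Das Sarma and Chou [8] recently noted that no controlled theory beyond Hartree-Fock is available at $\nu=1$. The rigorous results for point bosons [7] do not apply to overlapping excitons, and the certified Coulomb energy bounds of Ref. [9] are numerical and concern a single layer.

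In this paper we determine the exact leading correction to Eq. (1) at $\nu=1$. Expanding the approximate energy of Ref. [4] at small $d$ gives the same logarithmic term, although we have not found it stated. We prove that this term, with its coefficient, belongs to the exact ground state. The proof assumes neither long-range order nor bosonic behavior of the excitons.

Section II defines the model and states the two energy results. Sections III and IV bound the energy from above and from below. Section V gives the consequences for charge transfer, and Section VI contains our conclusions.

## II. Narrow-Well Double-Layer Model

We use the model of Ref. [2]: two layers of zero thickness, spin-polarized electrons in the lowest Landau level, and no tunneling. Lengths are in units of the magnetic length $\ell$ and energies in units of $e^2/4\pi\epsilon\ell$. The filling factors are $\nu_R=x$ and $\nu_L=1-x$, and we put $\sigma=x(1-x)$. The bias enters through the electrostatic energy $d(x-\nu_0)^2$ per flux quantum.

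The ratio $R_E=d\nu_R/d\nu$ involves a change of total density. Averaging the expression for it in Sec. II of Ref. [2] with its mirror image, in which the gate is on the other side, gives

$$\bar R_E=\frac12\Big(1-\frac{\partial x}{\partial\nu_0}\Big).\tag{2}$$

The derivative is at fixed total density, and equals the interlayer capacitance divided by its geometric value. We use Eq. (2) as the definition at $\nu=1$. In Hartree-Fock theory it reproduces Eq. (1).

For both momenta and positions we write $\int_q=\int d^2q/2\pi$. Define

$$v=\frac{e^{-q^2/2-|q|d}}{|q|},\qquad w=e^{-q^2/2}\,\frac{1-e^{-|q|d}}{|q|},\qquad \beta=d-\int w,\qquad \kappa=\frac14\int q^2v .$$

Then $\int v=I_E$ and $\int w=I_A-I_E$. As $d\to0$, $\beta\simeq\sqrt{\pi/8}\,d^2$ and $\kappa\to\frac14\sqrt{\pi/2}$.

Let $c_A(z)$ annihilate the coherent state $|z\rangle$ in layer $A$, and let $P_z=|z\rangle\langle z|$. We have $\int_zP_z=1$ and $|\langle z|z'\rangle|=e^{-|z-z'|^2/4}$. A function $a(q)$, called a symbol, defines the one-particle operator $\hat a=\int_q a(q)e^{-iq\cdot X}$, where $X$ is the guiding center. The symbol of $P_z$ is $e^{iq\cdot z-q^2/4}$.

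Let $\rho_A[a]$ be the second quantization of $\hat a$ in layer $A$, minus its mean, and let $Q[a]=\rho_L[a]+\rho_R[a]$. The norm of $\rho_A[a]$ is at most $2\|\hat a\|_{\rm tr}$. The projected density algebra [10] reads

$$[\rho_A[k],\rho_A[a]]=\rho_A[k\star a],\qquad (k\star a)(p)=2i\int_{p'}k(p-p')\,a(p')\sin\frac{p\wedge p'}2 .\tag{3}$$

We work directly in the infinite system and minimize over all states $\Psi$ invariant under magnetic translations. Crystals are included through their translation averages. Structure factors are defined by

$$\|\rho_A[a]\Psi\|^2=\int|a|^2s_A,\qquad \|Q[a]\Psi\|^2=\int|a|^2S .$$

They are even, nonnegative measures. Taking $a=e^{-(q-q_0)^2/4}$, which has trace norm one, shows that their weight in any unit disc is bounded by a universal constant. The energy per flux quantum is

$$e=T+\frac12\int w\,(s_L+s_R)-\frac{I_A}2+d(x-\nu_0)^2,\qquad T=\frac12\int vS\ge0.\tag{4}$$

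The uniform Hartree-Fock state has $S=0$ and $s_L=s_R=\sigma$.

Since $c_A^\dagger(z)c_A(z)$ is a projector, every state obeys $\int e^{-q^2/2}s_A=\sigma$. We use this sum rule to replace $w$ by

$$u=w-(d-\beta)e^{-q^2/2}=e^{-q^2/2}\Big[\beta-\frac{|q|d-1+e^{-|q|d}}{|q|}\Big],\qquad \int u=0 .\tag{5}$$

With $V(r)=|r|^{-1}-(r^2+d^2)^{-1/2}\le d^2/2|r|^3$, introduce the nonnegative pair energies

$$W_R=\int_rV\,\|c_R(0)c_R(r)\Psi\|^2,\qquad W_L=\int_rV\,\|c_L^\dagger(0)c_L^\dagger(r)\Psi\|^2 .$$

Normal ordering gives $\int ws_A=W_A-dx^2+(d-\beta)x$, and hence $\int us_A=W_A-\beta x^2$. Equation (4) becomes

$$e=\beta(x-\xi)^2+\Delta+\text{const},\qquad \xi=\frac12+\frac d\beta\Big(\nu_0-\frac12\Big),\tag{6}$$

$$\Delta=T+\frac12\int u\,(s_L+s_R)=T+\frac12(W_L+W_R)-\beta x^2.\tag{7}$$

The constant depends only on $d$ and $\nu_0$. The Hartree-Fock state has $\Delta=0$, so that theory predicts $x=\xi$ for $0\le\xi\le1$.

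The exact correlation energy is $e_c(x)=\inf\Delta$ at fixed $x$. Exchanging the layers gives $e_c(x)=e_c(1-x)$. The function $F(x)=\beta x^2+e_c(x)$ is convex, because $T$ and $W_A$ are linear in the state. It obeys $0\le F\le\beta x^2$ and is therefore nondecreasing.

**Theorem.** *As $d\to0$, uniformly in $0\le x\le1$,*

$$e_c(x)=-\sqrt{\pi/2}\;\big[x^2(1-x)^2+o(1)\big]\,d^4\ln(1/d).\tag{8}$$

*For each fixed $d>0$, as $x\to0$,*

$$0\le F(x)\le\big[2\kappa+o(1)\big]\,\frac{x^2}{\ln(1/x)} .\tag{9}$$

Below, $C$ denotes constants independent of the parameters being sent to a limit. The function $\chi(p)$ is smooth, radial, nonincreasing, compactly supported, and equal to one near the origin. For $\Lambda\ge2$ we put $\chi_\Lambda(p)=\chi(p)-\chi(\Lambda p)$.

## III. Beyond the Hartree-Fock Approximation: Correlated Trial State

We apply a Bogoliubov-type transformation to the Hartree-Fock state and control it through its equation of motion, as is done for Bose gases [11]. By symmetry we may take $0<x\le1/2$. Define rotated operators by

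$$c_R=\sqrt x\,c_\uparrow+\sqrt{1-x}\,c_\downarrow,\qquad c_L=\sqrt{1-x}\,c_\uparrow-\sqrt x\,c_\downarrow .$$

The Hartree-Fock state $\Psi_0$ has the $\uparrow$ level full and the $\downarrow$ level empty. With $b(z)=c_\uparrow^\dagger(z)c_\downarrow(z)$, the trial state is $e^K\Psi_0$, where

$$K=K_+^\dagger-K_+,\qquad K_+=\frac12\int_z\int_{z'}g(z-z')\,b^\dagger(z)b^\dagger(z'),\qquad g(z)=\lambda\int_pe^{ip\cdot z}\frac{\chi_\Lambda(p)}{p^2}.$$

We take $\theta=\lambda\Lambda^2$ small. The maximum of $|g|$ is $G=g(0)=\lambda\ln\Lambda\le\theta$. The Fourier estimates in the Appendix give

$$\|g\|_1\le C\theta,\qquad \|g\|_2^2+\|\nabla g\|_1^2\le C\lambda\theta,\qquad |g(z)-G|\le C\lambda\ln(2+|z|).\tag{10}$$

Put $Y(z)=\int_{z'}g(z-z')b(z')$. For any orbital $\phi$,

$$[c_\downarrow(\phi),K]=-\int_z\langle\phi|z\rangle Y^\dagger(z)c_\uparrow(z),\qquad [c_\uparrow(\phi),K]=\int_z\langle\phi|z\rangle Y(z)c_\downarrow(z).\tag{11}$$

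Thus $K$ replaces a coherent-state fermion operator by cubic monomials of total weight at most $2\|g\|_1$. For a monomial $O$ of degree $M$, the $n$th term of the series for $O_t=e^{-tK}Oe^{tK}$ is bounded by $(2t\|g\|_1)^nM(M+2)\cdots(M+2n-2)/n!$. The series converges for $t\le1$, uniformly in any volume cutoff, and defines a translation-invariant state.

Two symmetries fix both $\Psi_0$ and $K$. The first is $c_\downarrow\to-c_\downarrow$. It shows that the trial state has $\nu_R=x+(1-2x)\langle c_\downarrow^\dagger c_\downarrow\rangle\ge x$. The second is the antilinear map $c_\downarrow\to c_\uparrow^\dagger$, $c_\uparrow\to-c_\downarrow^\dagger$. It sends $c_R$ to $c_L^\dagger$, so $W_L=W_R$. Since $F$ is nondecreasing,

$$F(x)\le T+W_R.\tag{12}$$

Write $|O|=\sup_{0\le t\le1}\|O_t\Psi_0\|$. The equation of motion gives $\|O_t\Psi_0-O\Psi_0\|\le|[O,K]|$.

### A. Pair energy

Let $D_1=|c_\downarrow(z)|=|c_\uparrow^\dagger(z)|$ and $D_2=\sup_{z,z'}|c_\downarrow(z)c_\downarrow(z')|$. We have

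$$|YO|\le\|g\|_1\sup_z|c_\downarrow(z)O|,\qquad |Y^\dagger O|\le\|g\|_2|O|+|YO|.$$

The second bound follows from $[Y,Y^\dagger]\le{\rm tr}\,(\int_zgP_z)^2\le\|g\|_2^2$. Since $c_\uparrow$ commutes with $Y^\dagger$, Eq. (11) gives $D_1\le C(\|g\|_2+\theta D_1)$. Hence $D_1^2\le C\lambda\theta$.

For two orbitals with $\int_z|\langle z|\phi_i\rangle|\le C$, moving $Y^\dagger$ to the left gives

$$[c_\downarrow(\phi_1)c_\downarrow(\phi_2),K]=-\int_z\int_{z'}g(z-z')\langle\phi_1|z\rangle\langle\phi_2|z'\rangle\,c_\uparrow(z)c_\uparrow(z')+O',\tag{13}$$

with $|O'|\le C(\|g\|_2D_1+\theta D_2)$. Taking coherent states for the orbitals, we find $D_2\le CG$. In the same way, moving $c_\uparrow$ to the left of $Y$ gives

$$|[c_\uparrow(\phi_1)c_\uparrow(\phi_2),K]|\le C(\theta+G)D_2\le C\theta G .$$

Now let $\phi_1=|0\rangle$, and let $\phi_2$ be the normalized part of $|r\rangle$ orthogonal to it. Then $c(0)c(r)=(1-e^{-r^2/2})^{1/2}c(\phi_1)c(\phi_2)$, and $|\langle z|\phi_2\rangle|\le C(e^{-z^2/8}+e^{-|z-r|^2/8})$ uniformly in $r$. With $\Phi_0=c_\uparrow(\phi_1)c_\uparrow(\phi_2)\Psi_0$, a unit vector, the preceding estimates and Eq. (10) give

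$$[c_\uparrow(\phi_1)c_\uparrow(\phi_2)]_t\Psi_0=\Phi_0+O(\theta G),\qquad [c_\downarrow(\phi_1)c_\downarrow(\phi_2)]_1\Psi_0=-G\Phi_0+O(\delta_r),$$

where $\delta_r=\theta G+\lambda\ln(2+|r|)$.

The mixed terms $c_\uparrow c_\downarrow$ in $c_Rc_R$ have norm at most $C\sqrt xD_1$. By the first symmetry they are orthogonal to the other terms. Therefore

$$W_R\le\int_rV\,(1-e^{-r^2/2})\Big\{\big(|x-(1-x)G|+C\delta_r\big)^2+Cx\lambda\theta\Big\}.\tag{14}$$

The weight $V(1-e^{-r^2/2})$ has integral $\beta$. Its integral against $\ln^2(2+|r|)$ is at most $Cd^2$.

### B. Fluctuations of the total charge

Let $k=e^{-q^2/4-|q|d/2}(q^2+\eta^2)^{-1/4}$. By monotone convergence, $2T$ is the limit of $\|Q[k]_1\Psi_0\|^2$ as $\eta\to0$. Since $Q[k]\Psi_0=0$,

$$\|Q[k]_1\Psi_0\|\le|Z|+|Z^\dagger|,\qquad Z=[Q[k],K_+].$$

Write $\hat k=\int_yk^\#(y)P_y$. The function $k^\#$ is integrable, and $|k^\#|\le C|y|^{-3/2}$ and $|\nabla k^\#|\le C|y|^{-5/2}$ uniformly in $\eta$ and $d$. For a real function $\gamma$, the commutator $[\hat k,\int_z\gamma(z)P_z]$ equals

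$$\int_y\int_{y'}\int_z[k^\#(y)-k^\#(y')]\,[\gamma(y')-\gamma(z)]\,P_yP_{y'}P_z-\text{h.c.},$$

as one checks by expanding and using $\int P=1$. Apply this to the translates of $g$ and use the Gaussian overlaps. It shows that $Z$ is a superposition of monomials $c_\downarrow^\dagger c_\uparrow c_\downarrow^\dagger c_\uparrow$ of total weight at most $C\|\nabla g\|_1$.

It follows that $|Z^\dagger|\le C\|\nabla g\|_1D_1\le C\lambda\theta$. Next normal order $Z^\dagger Z$ with respect to $\Psi_0$. Every nonconstant term has an operator annihilating $\Psi_0$ on its right and the adjoint of one on its left. Hence

$$|Z|^2\le\|Z\Psi_0\|^2+C\|\nabla g\|_1^2D_1^2\le\|Z\Psi_0\|^2+C\lambda^2 .$$

Let $b_p^\dagger$ flip a pseudospin with orbital operator $e^{-ip\cdot X}$, and put $\tilde g=\lambda e^{-p^2/2}\chi_\Lambda/p^2\ge0$. Then

$$Z=\int_q\int_p\zeta(q,p)\,b^\dagger_{p+q}b^\dagger_{-p},\qquad \zeta=2i\,k(q)\,\tilde g(p)\sin\frac{q\wedge p}2 .$$

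Wick's theorem gives four contributions to $\|Z\Psi_0\|^2$. The first direct term is $\iint|\zeta|^2\le2\kappa\int p^2\tilde g^2\le2\kappa\lambda^2\ln\Lambda$. The second is $\iint\bar\zeta(q,p)\zeta(q,-p-q)\le0$. Each of the two exchange terms is bounded in modulus by $\int_q(\int_p|\zeta|)^2\le C\lambda^2$. We conclude that

$$T\le\kappa\lambda^2\ln\Lambda+C\lambda^2\sqrt{\ln\Lambda}.\tag{15}$$

### C. Choice of parameters

For small $d$ choose

$$\Lambda^{-2}=d^2\sqrt{\ln(1/d)},\qquad \lambda=\beta\sigma/\kappa.\tag{16}$$

Then $\theta\le C/\sqrt{\ln\Lambda}$, and Eq. (14) gives $W_R\le\beta x^2-2\beta\sigma G+Cd^4\sqrt{\ln\Lambda}$. Equations (12) and (15) yield

$$e_c\le-\frac{\beta^2\sigma^2}\kappa\ln\Lambda+Cd^4\sqrt{\ln\Lambda}.$$

Since $\beta^2/\kappa\simeq\sqrt{\pi/2}\,d^4$ and $\ln\Lambda\simeq\ln(1/d)$, this is the upper bound in Eq. (8).

For fixed $d$ and small $x$ choose $\Lambda^{-2}=x\ln(1/x)$ and $\lambda=x/\ln\Lambda$. Then $G=x$ and $\theta\le C/\ln^2\Lambda$. Equation (14) gives $W_R\le Cx^2/\ln^2\Lambda$, and Eq. (15) gives $T\le[\kappa+o(1)]x^2/\ln\Lambda$. This proves Eq. (9).

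## IV. Beyond the Hartree-Fock Approximation: Lower Bound on the Total Energy

It suffices to consider a sequence $d\to0$ along which $x$ converges, and states with $\Delta\le0$. By Eq. (7) these have $T\le\beta$. We treat one layer at a time and drop its label.

Let $B$ be a number-conserving operator of that layer and let $k$ be real and even. Then $[\rho[k],B]=[Q[k],B]$. If $k^2\le Cv$, the Schwarz inequality gives

$$|\langle[\rho[k],B]\rangle|\le\sqrt{2CT}\,\big(\|B\Psi\|+\|B^\dagger\Psi\|\big).\tag{17}$$

This is an uncertainty relation of the type used by Pitaevskii and Stringari [12]. It holds in the same way for any Hermitian $\hat k$ with $|k|^2\le Cv$. For $B=\rho[j]\rho[f]$, Eq. (3) gives

$$\langle[\rho[k],B]\rangle=2i\int_p\int_{p'}k(p+p')\,j(p')\,f(p)\,\sin\frac{p'\wedge p}2\,\big[s(p)-s(p')\big].\tag{18}$$

A small value of $T$ therefore limits the variation of $s$. To reorder factors we use

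$$\|[\rho[j],\rho[f]]\|\le C\,\|\hat j\|_{\rm tr}\int|f|.\tag{19}$$

### A. Local correlations

We first show that every fixed number-conserving observable $O$ of one layer obeys

$$\langle O\rangle-\langle O\rangle_{HF}\to0.\tag{20}$$

The argument follows the local-equilibrium method of Ref. [13].

Take any weak limit of the states. By Eq. (17), it satisfies $\langle[\rho[a],B]\rangle=0$ for all smooth compactly supported $a$. Such symbols are dense in the trace class, so the identity holds for every $\hat a$ of finite rank.

The reduced density matrix of any $n$ orthonormal orbitals thus commutes with $U(n)$. This group acts irreducibly at each particle number, so the density matrix depends only on that number. By de Finetti's theorem, an infinite exchangeable sequence of occupation numbers is a mixture of independent, identically distributed ones. The limit is therefore a mixture of states in which every orbital is occupied independently with probability $y$.

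Its structure factor is $\overline{y(1-y)}+2\pi\,{\rm Var}(y)\,\delta(q)$. By Eq. (5), $u/\beta$ converges, with uniform Gaussian decay, to a continuous function with zero integral and value one at the origin. Hence $\beta^{-1}\int us\to{\rm Var}(y)$. Since $\Delta\le0$ and $T\ge0$, the variances of the two layers both vanish. This proves Eq. (20).

### B. Short wavelengths

Fix a smooth radial $\varphi\ge0$ supported in $1\le|p|\le2$, with $\int\varphi=1$. Put $\bar s=\int\varphi s\le C$. We claim that every continuous radial $h$ with $|h(p)|\le C|p|e^{-p^2/2}$ satisfies

$$\Big|\int hs-\bar s\int h\Big|\le C\sqrt T.\tag{21}$$

By dominated convergence we may assume that $h$ is smooth, with compact support away from the origin. Let $\mathcal J_n$ denote Bessel functions. The angular average of $2\sin^2(p'\wedge p/2)$ is $1-\mathcal J_0(|p||p'|)$, so

$$\int hs-\bar s\int h=\int_p\int_{p'}h(p)\varphi(p')\,\frac{2\sin^2(p'\wedge p/2)}{1-\mathcal J_0(|p||p'|)}\,[s(p)-s(p')].\tag{22}$$

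After one factor $2\sin(p'\wedge p/2)$ is removed, the kernel has the form $\sum_\mu[h(p)p_\mu/p^2]\,m_\mu(p,p')$. Here $m_\mu$ is smooth, has polynomially bounded derivatives, and vanishes for $|p'|>2$. This follows because $(1-\mathcal J_0(t))/t^2$ is smooth and positive and $1-\mathcal J_0(t)\to1$ at infinity.

The function $m_\mu\,e^{|p+p'|^2/3-2p^2/5}$ is therefore a Schwartz function. Its Fourier representation in $p$ is $\int_y j_{\mu y}(p')e^{ip\cdot y}$, with $\int_y\|\hat j_{\mu y}\|_{\rm tr}\le C$. Equation (22) is thus a superposition of expressions (18), with

$$k=e^{-q^2/3},\qquad j=j_{\mu y},\qquad f=h\,p_\mu\,p^{-2}e^{2p^2/5+ip\cdot y}.$$

We have $k^2\le Cv$ and $|f|\le Ce^{-p^2/10}$, so $\|\rho[f]\Psi\|\le C$. Equations (17) and (19) now give Eq. (21).

### C. Long wavelengths

From here on $k$ is a fixed real, smooth, radial, compactly supported function with $k^2\le v$ for all small $d$. The number $\kappa_k=\frac14\int p^2k^2$ can be made arbitrarily close to $\frac14\sqrt{\pi/2}$. Define

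$$\mathcal K(p,p')=2k(p+p')k(p')\,(p'\wedge p)\sin\frac{p'\wedge p}2,\qquad \Omega(p)=\int_{p'}\mathcal K=2\kappa_kp^2+O(p^4).$$

Choose the support of $\chi$ so small that the smooth function $\Omega/p^2$ is positive on it. Take $\Lambda$ from Eq. (16). With $\tilde p=(p_y,-p_x)$, put

$$J_\alpha=\rho[ip_\alpha k],\qquad E_\alpha=\rho[f_\alpha],\qquad f_\alpha=i\tilde p_\alpha\frac{\chi_\Lambda}\Omega,\qquad B=\sum_\alpha J_\alpha E_\alpha.$$

The operators $J_\alpha$ and $E_\alpha$ are Hermitian. Since $\int|f_\alpha|\le C$, Eq. (19) gives $\|B^\dagger-B\|\le C$. Equations (17) and (18) then give

$$\Big|\int(\chi_\Lambda-\tau)s\Big|\le\sqrt{2T}\,\big(2\|B\Psi\|+C\big),\qquad \tau(p')=\int_p\frac{\chi_\Lambda(p)}{\Omega(p)}\,\mathcal K(p,p').\tag{23}$$

The function $\tau$ is radial and has fixed compact support. It obeys $|\tau|\le Cp'^2$ and $\int\tau=\int\chi_\Lambda$.

Now decompose the interaction as

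$$u/\beta=\chi(\Lambda p)+(\chi_\Lambda-\tau)+h,\qquad h=u/\beta-\chi+\tau .$$

The first term contributes a nonnegative amount to $\int us$. By Eq. (5), $|h|\le C|p|e^{-p^2/2}$ and $\int h=-\int\chi(\Lambda p)=O(\Lambda^{-2})$. Equations (21) and (23) yield

$$\int us\ge-\beta\sqrt{2T}\,\big(2\|B\Psi\|+C\big)-C\beta\Lambda^{-2}.\tag{24}$$

The Appendix proves two estimates:

$$\|B\Psi\|\le C\big(\sqrt{\ln\Lambda}+\Lambda^2\sqrt T\big),\tag{25}$$

$$\|B\Psi\|^2=\Big[\frac{\sigma^2}{2\kappa_k}+o(1)\Big]\ln\Lambda\qquad\text{if }\ \Lambda^2\sqrt T\le C.\tag{26}$$

Inserting Eqs. (24) and (25) in $\Delta\le0$ gives

$$T\le C\beta\big(\sqrt{T\ln\Lambda}+\Lambda^2T+\Lambda^{-2}\big).$$

Because $\beta\Lambda^2\to0$, this implies $T\le Cd^4\ln\Lambda$. Hence $\Lambda^2\sqrt T\le C$, and Eq. (26) applies. Both layers have the same $\sigma$, so

$$\Delta\ge T-2\beta\sqrt{T\,[\sigma^2/\kappa_k+o(1)]\ln\Lambda}-C\beta\Lambda^{-2}\ge-\beta^2\,[\sigma^2/\kappa_k+o(1)]\ln\Lambda .$$

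Letting $\kappa_k\to\frac14\sqrt{\pi/2}$ after $d\to0$ gives the lower bound in Eq. (8). This completes the proof of the theorem.

## V. Results for the Charge Transfer

The equilibrium filling factor $x(\xi)$ minimizes Eq. (6). Let

$$\mathcal G(\xi)=\min_x\,[\beta(x-\xi)^2+e_c(x)].$$

Then $\mathcal G(0)=0$. Also $\mathcal G-\beta\xi^2$ is concave, $x(\xi)$ is nondecreasing, and $\mathcal G'=-2\beta(x-\xi)$ almost everywhere.

For $0\le\xi\le1$, comparison with $x=\xi$ and Eq. (8) give

$$|x(\xi)-\xi|\le Cd\sqrt{\ln(1/d)}.$$

The Hartree-Fock partition of charge is thus asymptotically exact, uniformly in the bias. It follows that $\mathcal G(\xi)=e_c(\xi)+o(d^4\ln(1/d))$, that is,

$$\int_0^\xi[x(\xi')-\xi']\,d\xi'=\big[\xi^2(1-\xi)^2+o(1)\big]\,d^2\ln(1/d).\tag{27}$$

Let $m=2\xi-1$ be the Hartree-Fock layer polarization. The second derivative of $\xi^2(1-\xi)^2$ is $3m^2-1$. Integrate Eq. (27) against the second derivative of a test function and use Eq. (2). The result is

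$$\boxed{\;\bar R_E=-\frac{I_A-I_E}{2(d-I_A+I_E)}+\sqrt{\frac2\pi}\,\big[1-3m^2+o(1)\big]\,d\ln\frac1d\;}\tag{28}$$

after averaging over bias with any fixed smooth weight supported in $0<\xi<1$. In the same sense, the capacitance is its Hartree-Fock value times $1-[1-3m^2+o(1)]\,d^2\ln(1/d)$.

Correlations therefore reduce the capacitance near balance and increase it near full polarization. This establishes at small $d$ the trend found in Ref. [4], and locates the change of sign at $|m|=1/\sqrt3$.

Now fix any $d>0$. The bounds $0\le F\le\beta x^2$ show that $x=0$ for $\xi<0$ and that $x>0$ for $\xi>0$. Together with layer symmetry, this shows that the thresholds of Ref. [2] at $\nu=1$ are exact. They lie at $\nu_0=(I_A-I_E)/2d$ and at one minus this value.

The response just above threshold, however, is not that of Eq. (1). Monotonicity gives

$$\xi\,x(\xi)\ge\int_0^\xi x\,d\xi'=\frac1{2\beta}\max_x\,[2\beta\xi x-F(x)].$$

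Insert $x=(\beta/2\kappa)\,\xi\ln(1/\xi)$ on the right and use Eq. (9). This gives $x(\xi)/\xi\ge[\beta/4\kappa-o(1)]\ln(1/\xi)$. The mean of $\bar R_E$ over the bias interval $[0,\xi]$, including any jump at threshold, therefore satisfies

$$\langle\bar R_E\rangle_{[0,\xi]}\le-\Big[\frac d{8\kappa}-o(1)\Big]\ln\frac1\xi\qquad(\xi\to0^+).\tag{29}$$

The coefficient in Eq. (9) is that of a dilute Bose gas [7] with the magnetoexciton mass $1/2\kappa$, as anticipated in Ref. [6]. We have not proved a matching lower bound on $F$.

## VI. Conclusions

We have determined the leading correlation energy of the infinite Coulomb double layer at $\nu=1$, at every layer imbalance, from matching upper and lower bounds. The Hartree-Fock Eisenstein ratio is the correct first term at small separation, and Eq. (28) gives the exact leading correction. At every separation the Hartree-Fock thresholds are exact, while the constant ratio predicted between them fails near each threshold.

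Equation (28) is proved for the bias-averaged response rather than pointwise, and we have no rate for its $o(1)$ term. The results do not cover $\nu\ne1$ or tunneling, and they neither use nor establish long-range phase coherence.

## Appendix

*Fourier estimates.* Suppose $|\partial^na(p)|\le C_n|p|^{\gamma-n}$ for all $n$, with $\gamma>-2$. Splitting $a$ into dyadic shells and integrating by parts on each shows that its Fourier transform obeys $|\check a(z)|\le C|z|^{-2-\gamma}$. If $a$ is supported where $\chi_\Lambda$ is, the same argument gives, for every $N$,

$$|\check a(z)|\le C_N(1+|z|)^{-2-\gamma}(1+|z|/\Lambda)^{-N}.\tag{A1}$$

For $\gamma=-2$ this still holds when $|z|\ge\Lambda$. Applied to $\nabla g$, Eq. (A1) and Parseval's identity give Eq. (10).

Any compactly supported symbol has $\hat a=\int_za^\#(z)P_z$, where $a^\#$ is the Fourier transform of $e^{q^2/4}a$. For fixed support, $\|\hat a\|_{\rm tr}$ is therefore bounded in terms of finitely many derivatives of $a$.

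*Proof of Eqs. (25) and (26).* Let $A_z$ and $J_{\mu z}$ be the translates of $\rho[k]$ and $J_\mu$ by $z$. By Eq. (3) and rotational symmetry, $i[A_z,J_{\mu z}]$ has symbol $ie^{ip\cdot z}\tilde p_\mu\Omega/p^2$. Hence

$$E_\alpha=i\sum_\mu\int_z\Phi_{\alpha\mu}(z)[A_z,J_{\mu z}],\qquad \Phi_{\alpha\mu}(z)=\int_pe^{-ip\cdot z}\,\frac{\chi_\Lambda}{\Omega^2}\,\big(2\tilde p_\alpha\tilde p_\mu-p^2\delta_{\alpha\mu}\big).\tag{A2}$$

The integrand defining $\Phi$ contains only second angular harmonics. Therefore $|\Phi|\le C\int_0^\infty|\mathcal J_2(t)|\,dt/t\le C$. With Eq. (A1) this gives

$$|\Phi|+(1+|z|)|\nabla\Phi|\le C(1+|z|/\Lambda)^{-3}.$$

Next expand the kernel of Eq. (3) to first order in the momentum carried by $f_\alpha$. This gives

$$[A_z,E_\alpha]=\sum_\mu\Gamma_{\alpha\mu}(z)J_{\mu z}+O\big((1+|z|)^{-3}\big),\qquad \Gamma_{\alpha\mu}(z)=\int_pe^{-ip\cdot z}f_\alpha\tilde p_\mu.\tag{A3}$$

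The remainder is bounded in operator norm, by Eq. (A1) with $\gamma=1$ applied to its symbol and the derivatives of that symbol. Equation (A1) also gives $|\Gamma|+(1+|z|)|\nabla\Gamma|\le C(1+|z|)^{-2}$. Consequently

$$\int|\Gamma\Phi|\le C\ln\Lambda,\qquad \int|\nabla(\Gamma\Phi)|\le C.\tag{A4}$$

Let $O$ be $1$ or a product of two $J$'s, and put $\mathcal E^2=\sum_\alpha\|E_\alpha\Psi\|^2$. In $\langle E_\alpha OE_{\alpha'}\rangle$, substitute Eq. (A2) for the last factor and use

$$E_\alpha O[A_z,J_{\mu z}]=[A_z,E_\alpha OJ_{\mu z}]-E_\alpha[A_z,O]J_{\mu z}-[A_z,E_\alpha]OJ_{\mu z}.$$

By Eqs. (17) and (19), the first term has expectation at most $C\sqrt T(1+\mathcal E)$. It is integrated against $\int|\Phi|\le C\Lambda^2$. The second term contributes at most $C\mathcal E$, since $\Phi$ is bounded and $\|[A_z,O]\|$ decays rapidly in $z$. In the third term we use Eq. (A3) and the rapid decay of $\|[J_{\mu z},O]\|$. The result is

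$$\langle E_\alpha OE_{\alpha'}\rangle=-i\sum_{\mu\mu'}\int_z\Gamma_{\alpha\mu}\Phi_{\alpha'\mu'}\,\langle O\,J_{\mu z}J_{\mu'z}\rangle+O\big((1+\Lambda^2\sqrt T)(1+\mathcal E)\big).\tag{A5}$$

Taking $O=1$ and using Eq. (A4) gives $\mathcal E\le C(\sqrt{\ln\Lambda}+\Lambda^2\sqrt T)$. Since $\|B\Psi\|\le C\mathcal E$, Eq. (25) follows.

Suppose now that $\Lambda^2\sqrt T\le C$. The error in Eq. (A5) is then $O(\sqrt{\ln\Lambda})$. By Eq. (A4), we may replace $J_{\mu z}J_{\mu'z}$ by its average $\Pi_z$ over a disc of radius $r_0$ about $z$, at a cost $Cr_0$. The Hartree-Fock mean of $\Pi_z$ is $2\kappa_k\sigma\delta_{\mu\mu'}$.

The norm $\|(\Pi_z-2\kappa_k\sigma\delta_{\mu\mu'})\Psi\|$ does not depend on $z$. By Eq. (20) it tends to its Hartree-Fock value as $d\to0$. By Wick's theorem that value tends to zero as $r_0\to\infty$. We may therefore replace $\Pi_z$ by its mean, with total error $o(\ln\Lambda)$.

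Parseval's identity gives

$$-i\sum_\mu\int_z\Gamma_{\alpha\mu}\Phi_{\alpha'\mu}=\int_p\frac{\tilde p_\alpha\tilde p_{\alpha'}\,p^2\chi_\Lambda^2}{\Omega^3}=\frac{\delta_{\alpha\alpha'}\ln\Lambda}{16\kappa_k^3}+O(1).$$

Thus

$$\langle E_\alpha OE_{\alpha'}\rangle=\Big[\delta_{\alpha\alpha'}\,\frac{\sigma\langle O\rangle_{HF}}{8\kappa_k^2}+o(1)\Big]\ln\Lambda .$$

Taking $O=J_\alpha J_{\alpha'}$ and summing over $\alpha$ and $\alpha'$ gives Eq. (26).

## References

1. J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev. B **50**, 1760 (1994).
2. T. Jungwirth and A. H. MacDonald, arXiv:cond-mat/9603002 (1996).
3. See also H. A. Fertig, Phys. Rev. B **40**, 1087 (1989); D. Yoshioka and A. H. MacDonald, J. Phys. Soc. Jpn. **59**, 4211 (1990); K. Moon *et al.*, Phys. Rev. B **51**, 5138 (1995).
4. Y. N. Joglekar and A. H. MacDonald, arXiv:cond-mat/0105620 and arXiv:cond-mat/0111056 (2001).
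5. J. Schliemann, arXiv:cond-mat/0209349 (2002).
6. B. Skinner, arXiv:1511.03287 (2015).
7. M. Schick, Phys. Rev. A **3**, 1067 (1971); E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001); S. Fournais, T. Girardot, L. Junge, L. Morin, and M. Olivieri, arXiv:2206.11100 (2022).
8. S. Das Sarma and Y.-Z. Chou, arXiv:2610.22037 (2026).
9. Q. Gao *et al.*, arXiv:2409.10619 (2024); Q. Gao and T. Wang, arXiv:2610.21317 (2026).
10. S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).
11. See, for example, N. Benedikter, G. de Oliveira, and B. Schlein, Commun. Pure Appl. Math. **68**, 1399 (2015).
12. L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).
13. M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
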